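# The inexact proximal point method for optimal transport can fail with any fixed number of Sinkhorn sweeps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study IPOT, the entropic proximal point method for discrete optimal transport in which each subproblem is treated by a fixed number $L$ of warm-started Sinkhorn sweeps. Its convergence has been an open question, even for the usual choice $L=1$. We construct one problem of size $25\times 9$ on which the method fails for every $L$ and all sufficiently small proximal parameters: the iterates stay away from the feasible set and their cost stays above the optimum. For $L=1$ we also prove convergence on every problem once the parameter is large enough. Both results come from rewriting the method as a momentum iteration at a vanishing temperature.

## 1 Introduction

We settle the convergence question for a widely used method for the transport problem

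$$\min_{X\ge 0}\ \langle C,X\rangle\quad\text{s.t.}\quad X\mathbf 1=\mu,\quad X^T\mathbf 1=\nu. \tag{1}$$

Here $C\in\mathbb R^{m\times n}$, and $\mu,\nu$ are positive probability vectors. We write $\mathrm{opt}$ for the optimal value.

A proximal step for (1) with the Kullback–Leibler divergence and parameter $\eta>0$ rescales the rows and columns of $X\odot e^{-C/\eta}$ to the marginals $\mu,\nu$. Xie, Wang, Wang and Zha [12] proposed to stop this scaling after $L$ Sinkhorn sweeps and to reuse the last column scaling as a warm start. Their method, known as IPOT, is Algorithm 1. Quotients, exponentials and logarithms are taken entrywise.

> **Algorithm 1** (IPOT)
>
> 1. Choose $\eta>0$ and $L\ge1$. Set $b^0=\mathbf 1$, and $X^0=\mathbf 1\mathbf 1^T$ or $X^0=\mu\nu^T$.
> 2. For $t=1,2,\dots$ perform steps 3–5.
> 3. Set $Q=X^{t-1}\odot e^{-C/\eta}$ and $b=b^{t-1}$.
> 4. Repeat $L$ times: $a\leftarrow\mu/(Qb)$, then $b\leftarrow\nu/(Q^Ta)$.
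> 5. Set $X^t=\operatorname{Diag}(a)\,Q\operatorname{Diag}(b)$ and $b^t=b$.

With $L=1$ an iteration costs about as much as one Sinkhorn sweep, yet the method aims at the unregularized problem. This choice is recommended in [12] on empirical grounds, and IPOT has since been used in large learning systems such as [3].

The theory does not cover this choice. The analysis in [12] requires the subproblems to be solved accurately enough, and Yang and Toh [13] enforce accuracy by a stopping test. Ma, Xiao and Zhao [6] obtain the one-sweep iteration from Bregman Douglas–Rachford splitting, and point out that an assumption of their convergence analysis does not hold for optimal transport. To our knowledge it has remained open whether any fixed $L$ guarantees convergence.

We show that none does. We also show that, on each problem, one sweep suffices for all large $\eta$.

Two related methods are better understood. Chambolle and Contreras [1] combine an entropic primal step with a Euclidean dual step and prove an ergodic rate. Chizat [4] characterizes the concave cooling schedules for which Sinkhorn's algorithm solves (1), and proposes to remove the bias of faster schedules by extrapolation. Neither analysis applies to Algorithm 1.

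Our starting point is an idea of Malitsky [7] and of Luke and Malitsky [5]. They eliminate the multiplier from a primal-dual method with constant steps, and find an accelerated gradient method for a penalty whose weight grows linearly with time. In Algorithm 1 the plan $X^t$ plays the role of the multiplier. Eliminating it gives Nesterov's extrapolation followed by Sinkhorn sweeps at temperature $\eta/t$.

A sweep, however, is not a gradient step, and non-conservative fields are known to destabilize Nesterov's dynamics [8]. We exploit this by arranging six columns in a ring around which a pulse travels forever. The design imitates re-entrant waves in excitable media [11].

Section 2 lists consequences of the counterexample. Section 3 contains the equivalent form of the method, the main theorem and its proof.

## 2 Applications

Theorem 1(i) below gives an instance on which, for all large $t$,

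$$\|X^t\mathbf 1-\mu\|_1\ge\tfrac19,\qquad \langle C,X^t\rangle\ge \mathrm{opt}+\gamma, \tag{2}$$

where $\gamma>0$ is a constant. The failure carries over to the following settings.

**Alternating exponential multipliers.** Applied to the dual of (1), the exponential multiplier method [10] maximizes
$$\langle\mu,\varphi\rangle+\langle\nu,\psi\rangle-\eta\sum_{i,j}X^{t-1}_{ij}e^{(\varphi_i+\psi_j-C_{ij})/\eta}$$
and takes the terms of the sum as the new multipliers. Its alternating version [6] maximizes once in $\varphi$ and once in $\psi$. With $a=e^{\varphi/\eta}$ and $b=e^{\psi/\eta}$, this is Algorithm 1 with $L=1$. So the convergence theorem for two-block ADMM has no analogue for the exponential penalty, even in linear programming.

**Quadratic costs.** Adding a constant to a row of $C$ does not change $X^t$, because $a$ absorbs it. If $C_i$ is the $i$-th row and $e_j$ is the $j$-th unit vector, then
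$$\|-\tfrac12C_i-e_j\|^2=C_{ij}+1+\tfrac14\|C_i\|^2.$$
Hence the first inequality in (2) also occurs for the squared Euclidean cost in $\mathbb R^9$.

**Assignment problems.** Our marginals are rational. Split every row and column into copies of one common mass, and run Algorithm 1 from $\mathbf 1\mathbf 1^T$. The iterates are constant on blocks, and their block sums are the iterates for the original problem started from $\mu\nu^T$. Thus (2) also occurs for a square problem with uniform marginals.

**Averaging.** The cost is linear. By (2), the averages of the iterates do not approach the solution set either.

## 3 Analysis

We write $z^+=\max\{z,0\}$, and $z=z'\pm\epsilon$ for $|z-z'|\le\epsilon$. For probability arrays, $\mathrm{KL}(X\|P)=\langle X,\log(X/P)\rangle$ and $\mathrm{Ent}(X)=-\langle X,\log X\rangle$. For $\beta\ge0$ and $g\in\mathbb R^n$ let

$$P_\beta(g)_{ij}=\mu_i\frac{e^{g_j-\beta C_{ij}}}{\sum_{l}e^{g_l-\beta C_{il}}},\qquad c_\beta(g)=P_\beta(g)^T\mathbf 1,\qquad S_\beta(g)=g-\log\frac{c_\beta(g)}{\nu}.$$

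We work with the following form of the method, in which the plan no longer appears.

> **Algorithm 2** (IPOT, equivalent form)
>
> 1. Set $g^{-1}=g^0=0$ if $X^0=\mathbf 1\mathbf 1^T$, and $g^{-1}=g^0=\log\nu$ if $X^0=\mu\nu^T$.
> 2. For $t=1,2,\dots$ compute $g^t$ by applying $S_{t/\eta}$ to $2g^{t-1}-g^{t-2}$ a total of $L$ times.

**Proposition 1.** *For $t\ge1$ one has $\log b^t=g^t-g^{t-1}$ and*
$$X^t=P_{t/\eta}(g)\operatorname{Diag}\big(\nu/c_{t/\eta}(g)\big),$$
*where $g$ is the input of the last sweep of iteration $t$.*

*Proof.* By induction, $Q_{ij}$ equals $e^{g^{t-1}_j-tC_{ij}/\eta}$ up to a factor depending only on $i$. During step 4 put $g=g^{t-1}+\log b$. Initially $g=2g^{t-1}-g^{t-2}$. After an update of $a$, the matrix $\operatorname{Diag}(a)Q\operatorname{Diag}(b)$ has row sums $\mu$, so it equals $P_{t/\eta}(g)$. The next update multiplies $b$ by $\nu/c_{t/\eta}(g)$, which replaces $g$ by $S_{t/\eta}(g)$. ∎

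For $s^t=\eta g^t/t$ and $t\ge3$, the extrapolated point multiplied by $\eta/t$ is $s^{t-1}+\frac{t-2}{t}(s^{t-1}-s^{t-2})$. This is the counterpart of the accelerated form in [5].

**Theorem 1.** *Let $(X^t)$ be generated by Algorithm 1 from either starting point.*

*(i) There are rational marginals $\mu\in\mathbb R^{25}$, $\nu\in\mathbb R^{9}$, a matrix $C$ and constants $\eta_0,\gamma>0$ with the following property. For every $L\ge1$ and every $\eta\le\eta_0/L$, the inequalities (2) hold for all sufficiently large $t$.*

*(ii) For every problem (1) there is $\eta_1$ such that, for $L=1$ and $\eta\ge\eta_1$, the sequence $(X^t)$ converges to the solution of (1) with the largest entropy.*

The iterates depend only on $C/\eta$. Therefore (i) gives a counterexample for every prescribed pair $(L,\eta)$.

We first describe the instance and prove five lemmas for (i). Two further lemmas prepare (ii).

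**The instance.** Let $K$ be a sufficiently large integer. It is an absolute constant, and all constants hidden in $O(\cdot)$ in the proof of (i) are independent of $K$, $L$, $\eta$ and time. Take $N\ge9K^3$ such that $e^{N/K}$ is an integer, and put
$$\delta=9/N\le K^{-3},\qquad V=K^2/2+3K+1,\qquad M=V+1.$$

There is a reference column $*$ and eight columns $k=-1,0,1,\dots,6$, linked by the arrows
$$-1\to0\to1\to2\to3\to4\to5\to6\to1.$$
If $j\to k$, we call $j$ a *driver* of $k$. Columns $1,\dots,6$ form the *ring*. Set $\theta_0=2K$ and $f_0=4/K$. For $k\ne0$ set $\theta_k=1$ and $f_k=2$.

There is one row $R$, and three rows for each $k$. Their masses and an auxiliary cost $\bar C$ are as follows. All entries of $\bar C$ that are not listed equal $M$.

| row | mass | entries of $\bar C$ |
|---|---|---|
| $R$ | $e^N$ | $0$ in column $*$ |
| $A_k$ | $e^N$ | $0$ in columns $*$ and $k$; $\theta_j$ in every column $j\to k$ |
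| $B_k$ | $e^{-f_kN}$ | $0$ in columns $*$ and $k$ |
| $E_k$ | $e^N$ | $0$ in column $*$; $\theta_k$ in column $k$ |

Let $\nu_k=1$, and let $\nu_*$ be the remaining mass. Then $16e^N\le\nu_*\le17e^N$, and the total mass is at most $17e^N+8$. We normalize the masses only at the end, since a common factor does not affect $S_\beta$.

The cost $C$ is obtained from $\bar C$ by subtracting $V$ from every entry of column $-1$. Serving column $k$ from row $A_k$ and sending everything else to $*$ has $\bar C$-cost zero. Hence

$$\langle C,X\rangle-\mathrm{opt}=\langle\bar C,X\rangle\qquad\text{whenever }X^T\mathbf 1=\nu. \tag{3}$$

Let $\eta_0=1/(NK)$ and $\omega=1/(NL\eta)$, so that $\omega\ge K$ when $\eta\le\eta_0/L$. To a vector $g$ occurring in iteration $t$ we assign the coordinates

$$\xi_k=\frac{g_k-g_*}{NL}\quad(k\ge0),\qquad \xi_{-1}=\frac{g_{-1}-g_*}{NL}+V\omega t. \tag{4}$$

Let $x^t$ be the coordinates of $g^t$, and define
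$$v^t=x^t-x^{t-1},\qquad p^t=2x^{t-1}-x^{t-2},\qquad \alpha^t=x^t-p^t,\qquad y^t_k=p^t_k-\theta_k\omega t.$$
The first sweep of iteration $t$ has input $p^t$. For both starting points,

$$-(1+\delta)/L\le x^0_k\le0\ \text{ for all }k,\qquad v^0_k=0\ \text{ for }k\ge0,\qquad v^0_{-1}=V\omega. \tag{5}$$

Since $\alpha^t=v^t-v^{t-1}$, summation gives

$$p^{T+\ell}=p^T+\ell v^{T-1}+\sum_{i=0}^{\ell-1}(\ell-i+1)\,\alpha^{T+i}. \tag{6}$$

The weights in this sum add up to $\ell(\ell+3)/2$.

It helps to view column $k$ as a particle with velocity $v_k$ and acceleration $\alpha_k$. It falls under unit gravity onto an inelastic floor at height $0$. When a driver passes its threshold $\theta_j\omega t$, it takes row $A_k$ away from column $k$, which is then pushed upward with force $f_k$. Columns $-1$ and $0$ serve only to start the pulse. The lemmas make this picture precise.

**Lemma 1.** *Let $\xi$ and $\xi'$ be the input and output of a sweep in iteration $t$. If $\xi_k\le M\omega t$ for all $k$, then*

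$$\xi'_k=\min\Big\{\max\{\xi_k,h_k\}-\frac1L,\ \ \xi_k^++\frac{f_k}L\Big\}\pm\frac\delta L, \tag{7}$$

*where $h_k=\min\{\theta_k\omega t,\ \max_{j\to k}(\xi_j-\theta_j\omega t)^+\}$ and an empty maximum is $0$.*

*Proof.* Put $\xi_*=0$. Row $i$ of the matrix $P_{t/\eta}$ is proportional to $(e^{NL(\xi_j-\omega t\bar C_{ij})})_j$. Let $\lambda_i=\max_j(\xi_j-\omega t\bar C_{ij})\ge0$. As there are $9$ columns and $25$ rows, the column sums satisfy
$$\log c_k=\max_i\{\log\mu_i+NL(\xi_k-\omega t\bar C_{ik}-\lambda_i)\}\pm\log25.$$
By assumption, entries equal to $M$ do not affect any $\lambda_i$. In particular $\lambda_R=0$, so $e^N/9\le c_*\le18e^N$ and $|\log(c_*/\nu_*)|\le\log153$. Since $\log25+\log153<9$,
$$\xi'_k=\min_i\Big\{\lambda_i+\omega t\bar C_{ik}-\frac{\log\mu_i}{NL}\Big\}\pm\frac\delta L.$$
Rows $A_k$, $B_k$ and $E_k$ contribute, respectively,
$$\max\Big\{\xi_k,\max_{j\to k}(\xi_j-\theta_j\omega t)^+\Big\}-\frac1L,\qquad \xi_k^++\frac{f_k}L,\qquad \max\{\xi_k,\theta_k\omega t\}-\frac1L.$$
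Every other row has $\bar C_{ik}\ge\theta_k$ and mass at most $e^N$, so it contributes at least as much as $E_k$. ∎

Call a sequence $(x^t)$ *admissible* if it satisfies (5) and each $x^t$ is obtained from $p^t$ by $L$ steps of the form (7), with arbitrary errors of the stated size. Lemmas 2–5 concern any admissible sequence. Let $h_k^t$ be the value of $h_k$ at $\xi=p^t$. We say that column $k$

- is *low* at time $t$ if $y^t_k\le-6$;
- is *free* at time $t$ if all its drivers are low at time $t$;
- *rests* at time $t$ if $x^t_k\le0$ and $p^{t+1}_k\le0$.

A column that rests at time $t$ is low at time $t+1$. All columns $k\ge0$ rest at time $0$.

**Lemma 2.** *The following hold for all $t\ge1$ and all $k$.*

*(a) The inputs and outputs of all sweeps in iteration $t$ satisfy $p^t_k-2\le\xi_k\le(p^t_k)^++3$. Moreover, $x^t_k\ge-(1+\delta)/L$ and $\alpha_k^t\ge-1-\delta$.*

*(b) If $(p^t_k)^+\le h^t_k-6$, then $x^t_k=(p^t_k)^++f_k\pm\delta$.*

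*(c) If $p^t_k\ge h^t_k+5$, then $\alpha^t_k=-1\pm\delta$.*

*(d) If $k$ is free at time $t$, then it rests at time $t$ or $\alpha^t_k\le-1+\delta$. If in addition $p^t_k\le0$, it rests. In particular, a resting column keeps resting while it is free.*

*Proof.* By (7),
$$\xi_k^+-(1+\delta)/L\le\xi_k'\le\xi_k^++(2+\delta)/L,$$
which gives (a). Applying (a) to the drivers shows that $h^t_k-2\le h_k\le h_k^t+3$ in every sweep, and that $h_k=0$ if $k$ is free.

In case (b), the first term of the minimum in (7) is at least $(p^t_k)^++3$, and the second is at most this number. So the second term is active in every sweep. Its outputs are positive because $f_k>\delta$, and (b) follows.

In case (c) we have $\xi_k\ge h_k$ in every sweep, so $\xi_k'=\xi_k-1/L\pm\delta/L$.

In case (d) every sweep reads $\xi'_k=\xi_k^+-1/L\pm\delta/L$. Hence
$$x^t_k\le\max\{p^t_k-1+\delta,\ -(1-\delta)/L\}.$$
If the first term attains the maximum, then $\alpha^t_k\le-1+\delta$. Suppose the second attains it, as it does when $p^t_k\le0$. Then $x_k^{t-1}\ge-(1+\delta)/L$ gives $p^{t+1}_k\le(-1+3\delta)/L<0$, so the column rests. ∎

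We say that column $k$ *fires* at time $T\ge K^2\omega/2$ if, with $\tau=\sqrt{\omega T}$,
$$-6<y^T_k\le3\tau,\qquad v^{T-1}_k-\theta_k\omega=2\tau\pm\tau/100.$$
For such $T$ we have $\omega/\tau=\tau/T=O(1/K)$ and $1/\tau=O(1/K^2)$.

**Lemma 3.** *Let column $k$ fire at time $T$.*

*(a) The following bounds hold:*
$$y_k^{T+\ell}\ge\begin{cases}1.4\,\tau\ell-6,&0\le\ell\le1.1\tau,\\ 5,&1\le\ell\le3.9\tau,\\ -12\tau^2,&0\le\ell\le7\tau.\end{cases}$$

*(b) Let $T+3.9\tau\le T'<T''\le\infty$. Suppose that $\alpha^t_k\le-1+\delta$ for $T+3.9\tau<t\le T'$, and that $k$ is free for $T'<t<T''$. Then $y^t_k\le3\tau^2$ for $T\le t<T''$, and $k$ is low for $T+4.1\tau\le t<T''$. If also $\theta_k=1$ and $T'=T+3.9\tau$, then $k$ rests for $T+4.7\tau\le t<T''$.*

*Proof.* By (6) and Lemma 2(a),
$$y^{T+\ell}_k\ge-6+1.99\,\tau\ell-(1+\delta)\ell(\ell+3)/2.$$
This proves (a).

Since $h^t_k\le\theta_k\omega t$, part (a) and Lemma 2(c) give $\alpha_k^t\le-1+\delta$ for $T<t\le T+3.9\tau$. Also $\alpha^T_k\le3$ by Lemma 2(a). Let $t=T+\ell<T''$. By the hypotheses and Lemma 2(d), either $p^t_k\le0$, or all accelerations strictly between $T$ and $t$ are at most $-1+\delta$. In the second case (6) gives
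$$y_k^{T+\ell}\le4\tau+2.02\,\tau\ell-0.499\,\ell^2.$$
The right side is at most $3\tau^2$ for all $\ell$. It is at most $-6$ for $\ell\ge4.1\tau$, and at most $-1.2\tau^2$ for $\ell\ge4.6\tau$. The first two claims follow in both cases.

For the last claim take an integer $t\in[T+4.6\tau,T+4.7\tau]$ with $t<T''$. Then $\omega t=(1+O(1/K))\tau^2$, so $p^t_k\le0$ in both cases. Lemma 2(d) applies. ∎

The next lemma passes the pulse on. The new firing speed does not depend on the exact speed of the driver, so errors do not accumulate.

**Lemma 4.** *Let a ring column $k$ rest at time $T-1$, and let one of its drivers fire at time $T$. Then $k$ fires at a time $T_+=T+(1+O(1/K))\tau$, and it is low for $T\le t<T_+$.*

*Proof.* By Lemma 3(a),

$$h_k^{T+\ell}\ge\min\{\omega(T+\ell),\ 1.4\,\tau\ell-6\}\qquad(0\le\ell\le1.1\tau). \tag{8}$$

We drop the index $k$. We have $x^{T-1}\in[-1-\delta,0]$ and $x^T\in[-1-\delta,3]$, so $p^{T+1}\le8$. Lemma 2(b) applies at time $T+1$ and gives $1\le x^{T+1}\le11$. It also gives
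$$v^{T+1}\ge x^T-x^{T-1}+2-\delta>0.$$
Thus $p^{T+2}$ and $v^{T+1}$ are positive and $O(1)$.

As long as Lemma 2(b) continues to apply, $p$ stays positive and $\alpha=2\pm\delta$. By (6),

$$p^{T+\ell}=\ell^2+O(\delta\ell^2+\ell),\qquad v^{T+\ell-1}=2\ell+O(\delta\ell+1). \tag{9}$$

For $2\le\ell\le1.1\tau$ this implies $p^{T+\ell}\le1.2\,\tau\ell\le1.4\,\tau\ell-12$. By (8), Lemma 2(b) therefore applies at time $T+\ell$ whenever the column is still low.

Consequently $y^{T+\ell}=\ell^2-\tau^2+O(\tau^2/K)$ for $\ell\le1.1\tau$, up to and including the first time $T_+$ at which the column is not low. This forces $T_+-T=(1+O(1/K))\tau$.

Put $\tau_+=\sqrt{\omega T_+}=(1+O(1/K))\tau$. By (9), $v^{T_+-1}-\omega=(2+O(1/K))\tau_+$. Moreover,
$$y^{T_+}=y^{T_+-1}+v^{T_+-2}+2\alpha^{T_+-1}-\omega\le3\tau_+.$$
So the column fires at time $T_+$. ∎

**Lemma 5.** *Column $0$ fires at a time $T_0=K^2\omega+O(\omega)$. With $\tau_0=\sqrt{\omega T_0}$, it is low for $1\le t<T_0$ and for $t\ge T_0+4.1\tau_0$. Moreover, $p^t_{-1}\le V\omega t$ and $p^t_0\le V\omega t$ for all $t\ge1$.*

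*Proof.* Put $\bar T=K^2\omega$ and $\bar\tau=K\omega$. Then $\theta_0\omega=2\bar\tau$, $(V-1)\omega=\bar T/2+3\bar\tau$ and $\delta\bar T\le\omega/K$.

Column $-1$ is always free. By (5), (6) and Lemma 2(a),(d), we get $p_{-1}^t\le V\omega t$ and

$$y^t_{-1}/t\ge\bar T/2+3\bar\tau-(1+\delta)(t+1)/2-2\qquad(t\ge1), \tag{10}$$

$$y^t_{-1}/t\le\max\{-\omega,\ \bar T/2+3\bar\tau-(1-\delta)t/2\}\qquad(t\ge2). \tag{11}$$

By (10), $h^t_0=2\bar\tau t$ for $t\le\bar T+\bar\tau$. In this range Lemma 2(b) applies to column $0$ while it is low. After the first iteration, $p_0^2$ and $v_0^1$ are positive and $O(1)$. From then on $\alpha_0^t=4/K\pm\delta$, and (6) yields
$$\frac{y^t_0}{t}=\frac2K\big(t-\bar T+O(\omega)\big),\qquad v_0^{t-1}=\frac{4t}K+O(\omega/K).$$
The first time at which column $0$ is not low is therefore $T_0=\bar T+O(\omega)$. We have $\tau_0=(1+O(1/K))\bar\tau$ and $v_0^{T_0-1}-\theta_0\omega=(2+O(1/K))\tau_0$. As in Lemma 4, $y_0^{T_0}\le3\tau_0$. So column $0$ fires at time $T_0$.

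Now let $T_0+3.9\tau_0<t\le T_0+7\tau_0$. By (11), $h^t_0\le1.1\,\bar\tau t$. By Lemma 3(a) and $\tau_0^2\le\bar\tau t/K$, we have $p^t_0\ge(2-12/K)\bar\tau t$. Hence Lemma 2(c) gives $\alpha^t_0\le-1+\delta$.

For $t>T_0+7\tau_0$, inequality (11) shows that column $-1$ is low, so column $0$ is free. Apply Lemma 3(b) with $T'=T_0+7\tau_0$ and $T''=\infty$. It shows that column $0$ is low from time $T_0+4.1\tau_0$ on, and that $p_0^t\le(2K+3)\omega t\le V\omega t$ for all $t$. ∎

We now prepare part (ii), for a general problem (1) and $L=1$. Write
$$P^t=P_{t/\eta}(2g^{t-1}-g^{t-2}),\qquad c^t=(P^t)^T\mathbf 1,\qquad r^t=\log(c^t/\nu).$$
Proposition 1 gives $X^t=P^t\operatorname{Diag}(e^{-r^t})$ and $\log b^t=\log b^{t-1}-r^t$.

Let $X^*$ be the solution of (1) with the largest entropy, and let $(\varphi,\psi)$ solve the dual problem. Put $\Delta_{ij}=(C_{ij}-\varphi_i-\psi_j)/\eta\ge0$, so that $\langle\Delta,X^*\rangle=0$. For a fixed number $\sigma$ define
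$$w^t=\log b^t-\psi/\eta-\sigma\mathbf 1,\qquad \kappa_t=\mathrm{KL}(\nu\|c^t),$$
$$W_t=\mathrm{KL}(X^*\|P^t)-\tfrac12\kappa_t+\tfrac12\sum_j\nu_j(w^t_j)^2.$$
This is a variant of the usual energy for Bregman primal-dual methods [2].

**Lemma 6.** *There is $\rho>0$, depending only on $\nu$, such that if $\max_{i,j}\Delta_{ij}\le1/24$ and $W_t\le\rho$, then*
$$W_{t+1}\le W_t-\tfrac12\kappa_t-\langle\Delta,P^{t+1}\rangle.$$

*Proof.* The log-sum inequality gives $\kappa_t\le\mathrm{KL}(X^*\|P^t)$. Hence $W_t\ge\frac12\kappa_t+\frac12\sum_j\nu_j(w_j^t)^2$. Choose $\rho$ so that $W_t\le\rho$ forces $\|w^t\|_\infty\le1/24$ and $\|r^t\|_\infty\le1/24$.

Up to a term depending only on $i$,

$$\log(P^{t+1}_{ij}/P^t_{ij})=w^t_j-r^t_j-\Delta_{ij}. \tag{12}$$

The right side varies in an interval of length $5/24$, and both matrices have row sums $\mu$. So $|\log(P^{t+1}_{ij}/P^t_{ij})|\le5/24$, and therefore $\|r^{t+1}\|_\infty\le1/4$.

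The three-point identity and (12) give
$$\mathrm{KL}(X^*\|P^{t+1})-\mathrm{KL}(X^*\|P^t)=-\mathrm{KL}(P^{t+1}\|P^t)+\langle c^{t+1}-\nu,w^t-r^t\rangle-\langle\Delta,P^{t+1}\rangle.$$
Use $\mathrm{KL}(P^{t+1}\|P^t)\ge\langle c^{t+1},r^{t+1}-r^t\rangle$, together with $\kappa_t=-\langle\nu,r^t\rangle$ and $w^{t+1}=w^t-r^{t+1}$. Writing $r=r^{t+1}$, we find that $W_t+\frac12\kappa_t$ increases in one iteration by at most
$$\sum_j\nu_j\Big[(e^{r_j}-1-r_j)w^t_j+\tfrac12r_j^2-(r_je^{r_j}-e^{r_j}+1)\Big]-\kappa_t-\langle\Delta,P^{t+1}\rangle.$$
For $|z|\le1/4$,
$$\tfrac12z^2-(ze^z-e^z+1)\le|z|^3/3\le\tfrac14(e^z-1-z).$$
Since $\sum_j\nu_j(e^{r_j}-1-r_j)=\kappa_{t+1}$, the sum over $j$ is at most $\frac12\kappa_{t+1}$. This is the claim. ∎

Let $X(\beta)$ be the minimizer of $\beta\langle C,X\rangle-\mathrm{Ent}(X)$ over the feasible set of (1). By Sinkhorn's theorem [9], the positive matrix $e^{-\beta C}$ has a unique diagonal rescaling with marginals $\mu,\nu$, and this rescaling is $X(\beta)$. Thus $X(\beta)=P_\beta(g(\beta))$, where $g(\beta)$ is the unique fixed point of $S_\beta$ in $\mathcal Q=\mathbb R^n/\mathbb R\mathbf 1$.

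**Lemma 7.** *Let $\bar\beta>0$ and $\epsilon>0$. For all sufficiently large $\eta$ there is a time $t$ such that $P^t$ is within $\epsilon$ of $X(\bar\beta)$ and $\log b^t$ is within $\epsilon$ of a constant vector.*

*Proof.* On $\mathcal Q^2$ consider the smooth maps $\Psi_\beta(g,g')=(S_\beta(2g-g'),g)$, with fixed points $z(\beta)=(g(\beta),g(\beta))$. The derivative of $S_\beta$ at $g(\beta)$ is
$$\operatorname{Diag}(\nu)^{-1}X(\beta)^T\operatorname{Diag}(\mu)^{-1}X(\beta).$$
This is a positive stochastic matrix that is similar to a positive semidefinite one. Its eigenvalues $\lambda$ on $\mathcal Q$ therefore lie in $[0,1)$. In particular, $z(\beta)$ is smooth by the implicit function theorem. The eigenvalues $\zeta$ of $D\Psi_\beta(z(\beta))$ satisfy $\zeta^2-2\lambda\zeta+\lambda=0$, so $|\zeta|^2=\lambda<1$.

By compactness there is $J$ such that the $J$-th power of $D\Psi_\beta(z(\beta))$ has norm at most $1/4$ for all $\beta\in[0,\bar\beta]$. Hence, for every sufficiently small $\epsilon'$ and all these $\beta$, the map $\Psi_\beta^J$ sends the $\epsilon'$-ball about $z(\beta)$ into the $\epsilon'/2$-ball.

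During $J$ iterations of Algorithm 2 the parameter changes by $J/\eta$. For large $\eta$, the resulting changes in the maps and in the fixed point contribute less than $\epsilon'/2$. So if $(g^t,g^{t-1})$ is within $\epsilon'$ of $z(t/\eta)$ and $t\le\bar\beta\eta$, the same holds at time $t+J$.

Finally, $S_0$ is constant on $\mathcal Q$, so $(g^2,g^1)\to z(0)$ as $\eta\to\infty$. The estimate therefore holds at all times $2+iJ\le\bar\beta\eta$. For small $\epsilon'$, the iteration after the last such time has the required properties by continuity. ∎

**Proof of Theorem 1.** (i) We first follow the pulse along an admissible sequence, and then return to the algorithm.

*The pulse never stops.* For an integer $q$ let $k(q)$ be the ring column congruent to $q$ modulo $6$. Starting with $T_0$ from Lemma 5, we construct times $T_1<T_2<\cdots$. Write $\tau_q=\sqrt{\omega T_q}$. Put $U_q=T_q+4.1\tau_q$ for $q\ge1$, and $U_q=1$ for $q\le0$. We claim that, for every $q\ge1$,

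$$k(q)\text{ fires at }T_q=T_{q-1}+(1+O(1/K))\tau_{q-1}\text{ and is low for }U_{q-6}\le t<T_q. \tag{13}$$

Note that (13) implies $\tau_q=(1+O(1/K))\tau_{q-1}$.

Let $s\ge0$, and suppose that (13) holds for $1\le q\le s$. We show that column $k=k(s+1)$ rests at time $T_s-1$ and is low for $U_{s-5}\le t<T_s$.

If $s=0$, then column $0$ is low before $T_0$. By induction on time and Lemma 2(d), all ring columns are free and rest before $T_0$.

If $1\le s\le5$, the only driver of $k$ is column $s$, which is low before $T_s$ by (13). So $k$ rests at all times before $T_s$.

If $s\ge6$, put $q=s-5$. Column $k$ fired at time $T_q$. Its driver in the ring is $k(s)$, which is low for $U_{q-1}\le t<T_s$. Column $0$ is low from time $T_0+4.1\tau_0$ on. Both of these intervals begin before $T_q+3.9\tau_q$, so $k$ is free for $T_q+3.9\tau_q<t<T_s$. Also
$$T_s-T_q=(5+O(1/K))\tau_q\ge4.7\tau_q+1.$$
Lemma 3(b) gives both assertions.

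In every case a driver of $k$ fires at time $T_s$. Lemma 4 now provides $T_{s+1}$ and proves (13) for $s+1$.

The same application of Lemma 3(b) shows that a ring column that is not low satisfies $y^t_k\le3\omega t$. Together with Lemma 5, this gives

$$(p^t_k)^++3\le M\omega t\qquad\text{for all }k\text{ and all }t\ge1. \tag{14}$$

By Lemma 3(a) and (13), at every time $t>T_1$ some ring column satisfies $y^t_k\ge5$.

*Algorithm 2 is admissible.* Suppose that all sweeps before iteration $t$ have the form (7). Continue these iterations to an admissible sequence, for example with zero errors. The point $p^t$ depends only on the earlier iterations, so it satisfies (14). Each sweep of the form (7) raises $\xi_k^+$ by at most $3/L$. Hence Lemma 1 applies successively to all $L$ sweeps of iteration $t$. By induction, the sequence generated by Algorithm 2 is admissible.

*The plans.* Let $t>T_1$, and take a ring column $k$ with $y^t_k\ge5$. By Lemma 2(a), the input of the last sweep satisfies $\xi_k-\omega t\ge3$. Let $P$ be the corresponding matrix and $c$ its vector of column sums.

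In row $E_k$, column $k$ has weight at least $e^{3N}$. Column $*$ has weight $1$, and the other columns have weight at most $1$. Thus $P_{E_k,k}\ge e^N/9$ and $P_{E_k,*}\le e^{-2N}$. Since $c_k\le18e^N$ and $\nu_*/c_*\le153$, Proposition 1 gives
$$X^t_{E_k,k}\ge1/162,\qquad X^t_{E_k,*}\le1.$$
By (3), the cost of $X^t$ exceeds $\mathrm{opt}$ by at least $1/162$.

The eight columns other than $*$ have mass $1$ each, so row $E_k$ of $X^t$ has sum at most $9$. As $X^t$ has the correct total mass, $\|X^t\mathbf 1-\mu\|_1\ge2(e^N-9)$. Dividing by the total mass, which is at most $17e^N+8$, we obtain (2). This proves (i).

(ii) Let $P=P_\beta(g)$ for any $\beta$ and $g$, and let $X'$ solve (1). Then $\langle X^*-X',\log P\rangle=0$, because $X^*$ and $X'$ have the same marginals and the same cost. Therefore

$$\mathrm{KL}(X^*\|P)=\mathrm{KL}(X'\|P)+\mathrm{Ent}(X')-\mathrm{Ent}(X^*)\le\mathrm{KL}(X'\|P). \tag{15}$$

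Every cluster point of $X(\beta)$ as $\beta\to\infty$ solves (1). Hence (15) shows that $\mathrm{KL}(X^*\|X(\beta))\to0$. Fix $\bar\beta$ for which this divergence is at most $\rho/2$.

For large $\eta$ we have $\max\Delta_{ij}\le1/24$, and $\psi/\eta$ is arbitrarily small. Lemma 7 then provides a time $t_0$ and a number $\sigma$ with $W_{t_0}\le\rho$. By Lemma 6, the nonnegative sequence $(W_t)_{t\ge t_0}$ is nonincreasing, and
$$\sum_{t\ge t_0}\big(\tfrac12\kappa_t+\langle\Delta,P^{t+1}\rangle\big)\le\rho.$$
Hence $r^t\to0$, and every cluster point $X'$ of $(P^t)$ solves (1). Along a subsequence converging to $X'$ we have $\mathrm{KL}(X'\|P^t)\to0$, so (15) gives $X'=X^*$. Thus $P^t\to X^*$, and $X^t=P^t\operatorname{Diag}(e^{-r^t})\to X^*$. ∎

### 3.1 Possible generalizations

**Explicit parameters.** The threshold $\eta_1$ comes from a compactness argument and depends on the instance. We do not know whether a fixed multiple of $\max_{i,j}|C_{ij}|$ always suffices. We have also proved part (ii) only for $L=1$.

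**Growing numbers of sweeps.** Part (i) excludes every constant $L$. It leaves open how fast $L$ must grow with $t$ to guarantee convergence for all $\eta$.

**Typical instances.** Our example has exact ties in the cost and masses of very different sizes. In its version with uniform marginals, the dimension is correspondingly large. We have not optimized the constants and report no numerical experiments. The result rules out a general convergence theorem, but it does not conflict with the good behaviour observed in [12]. Convergence for generic costs remains open.
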